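\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathfrak G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Extension of local fields across a singular set]{On a sharp monodromy theorem for sheaves of local fields with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herrera, Javaloyes and Piccione showed that every local field of an admissible regular sheaf on a simply connected manifold extends globally. We prove that, for sheaves of finite type, regularity is needed only outside a \emph{polynomially permeable} closed set. This means that every smooth path can be followed to within $\eps$, for a sequence $\eps\to0$, by paths that avoid the set and have length at most a power of $1/\eps$. The result applies to smooth $G$-structures of finite type, to Finsler and pseudo-Finsler metrics, and to sprays. The growth condition is optimal: the theorem fails for \emph{every} length bound that is not polynomial, in every dimension $n\ge2$, and for Riemannian Killing fields when $n\ge4$. This answers in the negative a question of Di Scala and Manno on the extension of parallel sections.
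\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Infinitesimal symmetries of a smooth geometric structure are often found only near generic points, where suitable ranks are constant. This happens in the study of projective vector fields on surfaces, see \cite{DM,MMS}, and in Gromov's theory of rigid structures, see \cite{Gromov,Pec}. One is then left with a closed exceptional set, and with the task of deciding whether the local fields continue through it. This paper determines how hard to avoid such a set may be without obstructing global extension.

The subject goes back to Nomizu \cite{Nomizu}, who extended local Killing fields on simply connected real-analytic Riemannian manifolds. His theorem was carried over to conformal fields by Ledger and Obata \cite{LO}, to $G$-structures of finite type by Amores \cite{Amores}, and to rigid structures by Gromov \cite{Gromov}. Herrera, Javaloyes and Piccione \cite{HJP} isolated the underlying principle. They call a sheaf $\F$ of local vector fields \emph{admissible} if it has bounded rank and unique continuation, and \emph{regular} if, in addition, its spaces of germs have the same dimension at all points. Their main theorem says that, on a simply connected manifold $M$, every local field of an admissible regular sheaf extends to $M$.

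For a smooth structure, regularity comes for free only on the components of a dense open set. The closest earlier work on the remaining set $S$ concerns parallel sections of a linear connection. Di Scala and Manno \cite{DM} extended such sections when $S$ lies in a submanifold of codimension two, and under certain area conditions in the plane. Kirschner \cite{Kirschner} treated $C^1$ submanifolds with boundary and some sets of positive volume. Problem~1 of \cite{DM} asks whether, for $M$ simply connected, it is enough that $M\setminus S$ be connected and dense. Kirschner gave a counterexample for connections that are merely continuous; we know of no earlier answer for smooth ones.

\smallskip
Our condition on $S$ is the following. Given a function $\Lambda$, we call $S$ \emph{$\Lambda$-permeable} if, for every smooth path $\sigma$ and for arbitrarily small $\eps$, some path in $M\setminus S$ stays $\eps$-close to $\sigma$ and has length at most $\Lambda(\eps)$. We call $S$ \emph{polynomially permeable} if one can take $\Lambda(\eps)=\eps^{-N}$, where $N$ may depend on $\sigma$. The terminology is adapted from Leobacher and Steinicke \cite{LS}. In their work, as for the metrically removable sets of \cite{KKR}, the approximating paths must be almost minimizing, whereas here they may be very long.

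The main result (Theorem~\ref{thm:main}) is that \emph{the extension theorem of \cite{HJP} holds when admissibility and regularity are assumed only outside a polynomially permeable closed set $S$, provided that $\F$ is of finite type near the points of $S$}. The case $S=\emptyset$ is the theorem of \cite{HJP}. Finite type (Definition~\ref{def:ft}) cannot be dropped, and it holds for the geometric sheaves considered in \cite{HJP}, apart from conformal fields in dimension at most two. The set $S$ may be any closed set of zero $(n-1)$-dimensional Hausdorff measure, where $n=\dim M$. It may also be a bi-H\"older image of a subspace of codimension two, and it may have positive volume (Proposition~\ref{prop:examples}).

One would like to dispense with the length bound, and to ask only that $S$ have topological codimension two, or just that its complement be connected and dense. Both statements are false, and in fact the bound cannot be relaxed at all: \emph{for every $n\ge2$, the extension theorem holds for all $\Lambda$-permeable sets if and only if $\Lambda$ is bounded by a power of $1/\eps$ near $0$} (Theorem~\ref{thm:sharp} and Corollary~\ref{cor:iff}). In the plane the counterexample is a compact totally disconnected set of Hausdorff dimension one, and the sheaf consists of the parallel fields of a smooth connection. Thus the problem of Di Scala and Manno has a negative answer in every dimension $n\ge2$. For $n\ge4$ the counterexample can be realized by the Killing fields of a complete Riemannian metric. A separate example answers their problem for Killing fields on the $3$-sphere (Proposition~\ref{prop:knot}).

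The positive result rests on a monodromy theorem in which a germ has to be transported only along a generating family of paths (Theorem~\ref{thm:monodromy}). As in \cite{DM}, we compare transports along nearby paths through the classical variation formula. The bound obtained there is an area times the exponential of a length. We use instead that the jets of local fields are annihilated by all derivatives of the curvature, like Nomizu's Killing generators. This reduces the error to the length times an arbitrary power of the distance between the paths (Lemma~\ref{lem:key}). The counterexample exploits the converse effect: a curvature that is small in every $C^m$ norm can produce a prescribed jump along a path that spirals often enough.

Sections~\ref{sec:abstract} and~\ref{sec:main} contain the abstract theory, Section~\ref{sec:geom} the applications, and Section~\ref{sec:sharp} the counterexamples. What we prove optimal is the growth condition. We do not characterize the individual sets across which all local fields extend, and we do not decide whether the growth condition can be relaxed for Riemannian Killing fields in dimension three.

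\section{An extension problem for sheaves of finite type}\label{sec:abstract}

Throughout, $M$ is a connected $n$-manifold with an auxiliary Riemannian metric, and smooth means $C^\infty$.

\subsection{Regular and singular points}
We keep the language of \cite{HJP}. Let $\F$ be a sheaf of vector spaces of smooth local vector fields on $M$. We write $\G_p$ for its space of germs at $p$, and $\kappa_p=\dim\G_p$. The sheaf is \emph{admissible} if, over connected open sets $U$, the dimensions of the spaces $\F(U)$ are uniformly bounded and no nonzero element of $\F(U)$ vanishes on a nonempty open set. It is \emph{regular} if moreover $\kappa$ is constant. A \emph{transport} along a curve $\gamma$ is a family of germs $\mathfrak g_t\in\G_{\gamma(t)}$ which, locally in $t$, are the germs of a single $\F$-field.

\begin{prop}[{\cite[Proposition 3.7 and Theorem 3.8]{HJP}}]\label{prop:HJP}
Let $\F$ be admissible and regular. Then every germ has a unique transport along every continuous curve issuing from its base point. If $M$ is simply connected, every $\F$-field on a nonempty connected open set is the restriction of a unique element of $\F(M)$.
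\end{prop}

We call a point \emph{regular} if $\F$ is admissible and regular on some connected neighborhood of it. The other points form the \emph{singular set}, which is closed. By subdividing, germs can be transported along any curve made of regular points. If all points are regular, then $\F$ is admissible and regular on $M$. Indeed, $\kappa$ is locally constant, and the set where a given field has zero germ is open and closed in its domain.

\subsection{Sheaves of finite type}
\begin{defi}\label{def:ft}
The sheaf $\F$ is \emph{of finite type} on an open set $W$ if:
\begin{enumerate}[(F1)]
\item for some $k\ge0$ there is a smooth linear connection on the jet bundle $J^kTW$ for which $j^kX$ is parallel whenever $X$ is an $\F$-field on an open subset of $W$;
\item a smooth field on an open set $W'\subset W$ belongs to $\F(W')$ as soon as its restriction to a dense open subset of $W'$ is an $\F$-field.
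\end{enumerate}
\end{defi}

Condition (F1) holds if, in charts, the derivatives of order $k+1$ of $\F$-fields are fixed linear combinations, with smooth coefficients, of the derivatives of order at most $k$. Such relations define local connections, which can be glued by a partition of unity. Condition (F2) holds if $\F$ is defined by differential equations with continuous coefficients.

By (F1), an $\F$-field on a connected open set is determined by its $k$-jet at one point. So a sheaf of finite type is admissible, and its regular points are those near which $\kappa$ is constant.

\subsection{Polynomial limits of paths}
A \emph{path} is a piecewise $C^1$ map $[0,1]\to M$. We denote its length by $\ell$, and we put $d(\gamma,\sigma)=\max_t d(\gamma(t),\sigma(t))$.

\begin{defi}
A path $\sigma$ is a \emph{polynomial limit} of paths $\gamma_j$ if there are $N\ge1$ and positive numbers $\eps_j\to0$ such that
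\[
d(\gamma_j,\sigma)\le\eps_j,\qquad \ell(\gamma_j)\le\eps_j^{-N}.
\]
A set $\Gamma$ of paths starting at $p$ is \emph{saturated} if it contains the polynomial limits of its elements and is stable under erasing retraced arcs. The latter means that, if an element of $\Gamma$ runs successively through $\alpha,\beta,\beta^{-1},\omega$, then every path running through $\alpha,\omega$ is in $\Gamma$. A set of paths starting at $p$ is \emph{generating} if the only saturated set containing it is the set of all paths starting at $p$.
\end{defi}

These notions do not depend on the auxiliary metric. Uniform limits with bounded length are polynomial limits. In particular, the smooth paths starting at $p$ are generating.

\subsection{Stability of parallel transport}
Let $E\to M$ be a vector bundle with a smooth connection $D$ and curvature $R$. Fix a bundle metric, not necessarily parallel. Let $\nabla^iR$ be the covariant derivatives of $R$, taken with $D$ and the Levi-Civita connection, and set
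\[
V=\{v\in E:\ (\nabla^iR)\,v=0\ \text{ for all } i\ge0\}.
\]
This is a closed subset of $E$, whose fibers may vary in dimension. Every local parallel section $s$ takes values in $V$, as one sees by differentiating $Rs=0$.

\begin{lemma}\label{lem:key}
Given a path $\sigma$ and $m\ge1$, there are $c,\eps_0>0$ with the following property. Let $\gamma$ be a path with $d(\gamma,\sigma)\le\eps\le\eps_0$, and let $s(t)$ be a parallel section along $\gamma$ with values in $V$. Let $w(t)\in E_{\sigma(t)}$ be the transport of $s(t)$ along the shortest geodesic from $\gamma(t)$ to $\sigma(t)$. Then
\begin{equation}\label{eq:key}
|D_tw|\le c\,\eps^m\big(|\dot\gamma|+|\dot\sigma|\big)\,|w|.
\end{equation}
\end{lemma}

\begin{proof}
We work in a compact neighborhood of the image of $\sigma$, and $c$ denotes constants independent of $\gamma$, $s$ and $\eps$. Let $\tau\mapsto H(t,\tau)$, $\tau\in[0,1]$, be the geodesic in the statement. For small $\eps_0$ it depends smoothly on its endpoints, so
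\[
|\partial_\tau H|\le\eps,\qquad |\partial_tH|\le c(|\dot\gamma|+|\dot\sigma|).
\]
Transports along these geodesics, and their inverses, are uniformly bounded. Define $z(t,\tau)$ by $D_\tau z=0$ and $z(t,0)=s(t)$. Then $z(t,1)=w(t)$, and
\begin{equation}\label{eq:var}
D_\tau D_tz=R(\partial_\tau H,\partial_tH)z,\qquad D_tz\big|_{\tau=0}=0.
\end{equation}
Fix $t$ and a unit parallel vector field $e$ along the geodesic, and put $f(\tau)=R(\partial_\tau H,e)z$. Since $\partial_\tau H$, $e$ and $z$ are parallel in $\tau$,
\[
D_\tau^if=(\nabla^iR)(\partial_\tau H,\dots,\partial_\tau H;\partial_\tau H,e)\,z.
\]
All these derivatives vanish at $\tau=0$, because $s(t)\in V$. Moreover $|D_\tau^mf|\le c\eps^m|w(t)|$. Taylor's formula in a parallel frame gives $|f(\tau)|\le c\eps^m|w(t)|$ on $[0,1]$. As $e$ is arbitrary, the right-hand side of the differential equation in \eqref{eq:var} is bounded by $c\eps^m|\partial_tH|\,|w(t)|$. Integration in $\tau$ yields \eqref{eq:key}.
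\end{proof}

For $v\in E_p$, let $\Gamma_v$ be the set of paths starting at $p$ along which the parallel transport of $v$ remains in $V$.

\begin{prop}\label{prop:saturated}
The set $\Gamma_v$ is saturated.
\end{prop}

\begin{proof}
Stability under erasing retraced arcs is clear. Let $\sigma$ be a polynomial limit of paths $\gamma_j\in\Gamma_v$, with data $\eps_j$ and $N$. Let $s_j$ be the transport of $v$ along $\gamma_j$, and apply Lemma~\ref{lem:key} with $m=N+1$ to obtain sections $w_j$ along $\sigma$ with $w_j(0)=v$. Write them in a parallel frame along the fixed path $\sigma$. By Gronwall's inequality,
\[
|w_j(t)-w_j(0)|\le\Big(\exp\big(c'\eps_j^{N+1}(\eps_j^{-N}+\ell(\sigma))\big)-1\Big)|w_j(0)|\longrightarrow0,
\]
with $c'$ independent of $j$. Thus $w_j(t)$ tends to the transport of $v$ along $\sigma|_{[0,t]}$. So does $s_j(t)$, since $\eps_j\to0$. As $V$ is closed, $\sigma\in\Gamma_v$.
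\end{proof}

\subsection{A monodromy theorem}
\begin{prop}\label{prop:bundle}
If $M$ is simply connected and $\Gamma_v$ is generating, then $v$ is the value at $p$ of a global parallel section of $E$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:saturated}, $\Gamma_v$ contains all paths starting at $p$. Let $t\mapsto H(t,\tau)$ be a smooth family of such paths, and let $z(t,\tau)$ be the transport of $v$ along them. Then $D_tD_\tau z=R(\partial_tH,\partial_\tau H)z=0$, and $D_\tau z=0$ at $t=0$. Hence $D_\tau z=0$. Applied to families with fixed endpoint, this shows that transporting $v$ defines a smooth section $s$ on $M$. Applied to families with moving endpoint, it shows that $Ds=0$.
\end{proof}

The monodromy theorem of \cite[Proposition 2.4]{HJP} requires transport along all curves. For sheaves of finite type much less is needed.

\begin{thm}\label{thm:monodromy}
Let $\F$ be of finite type on a simply connected manifold $M$, and let $\mathfrak g\in\G_p$. If the paths along which $\mathfrak g$ can be transported form a generating set, then $\mathfrak g$ is the germ of a unique element of $\F(M)$.
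\end{thm}

\begin{proof}
Take $E=J^kTM$ with the connection in (F1), and let $v$ be the $k$-jet of $\mathfrak g$ at $p$. If $\mathfrak g_t$ is a transport of $\mathfrak g$ along $\gamma$, the $k$-jets of the $\mathfrak g_t$ form a parallel section along $\gamma$ with values in $V$. So $\Gamma_v$ is generating, and there is a global parallel section $s$ with $s(p)=v$. Let $X$ be its image in $J^0TM=TM$.

With $\gamma$ and $\mathfrak g_t$ as above, $s$ and $j^k\mathfrak g_t$ are parallel sections near $\gamma(t)$ that agree at that point. Hence $\mathfrak g_t$ is the germ of $X$. The open set $O$ on which $X$ is locally an $\F$-field therefore contains all these paths $\gamma$. The paths starting at $p$ and contained in $\overline O$ form a saturated set, so $\overline O=M$. By (F2), $X\in\F(M)$. Uniqueness follows from (F1).
\end{proof}

\section{Sheaves that are regular outside a closed set}\label{sec:main}

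\subsection{The extension theorem}
\begin{defi}
Let $S\subset M$ be closed and let $\Lambda:(0,1)\to(0,\infty)$. We say that $S$ is \emph{$\Lambda$-permeable} if, for every smooth path $\sigma$, there are arbitrarily small $\eps>0$ for which some path $\gamma$ in $M\setminus S$ satisfies $d(\gamma,\sigma)\le\eps$ and $\ell(\gamma)\le\Lambda(\eps)$. We say that $S$ is \emph{polynomially permeable} if every smooth path is a polynomial limit of paths in $M\setminus S$.
\end{defi}

In either case, $W\setminus S$ is connected and dense in $W$ for every connected open set $W$.

\begin{thm}\label{thm:main}
Let $\F$ be a sheaf of local fields on $M$, and let $S\subset M$ be a polynomially permeable closed set. Assume that all points of $M\setminus S$ are regular, and that $\F$ is of finite type on a neighborhood of each point of $S$. Then $\F$ is admissible and regular on $M$. If $M$ is simply connected, every $\F$-field on a nonempty connected open set, and every $\F$-germ, extends to a unique element of $\F(M)$.
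\end{thm}

\begin{proof}
Let $W$ be a coordinate ball around a point of $S$ on which $\F$ is of finite type, and let $p\in W\setminus S$. A smooth path $\sigma$ in $W$ starting at $p$ is a polynomial limit of paths $\gamma_j$ in $W\setminus S$. We may assume $\gamma_j(0)=p$. To arrange this, use the time interval $[0,\eps_j]$ to run first through the geodesic from $p$ to $\gamma_j(0)$, which misses $S$ for large $j$, and then through $\gamma_j|_{[0,\eps_j]}$. This changes distances and lengths by $O(\eps_j)$.

Thus the paths in $W\setminus S$ starting at $p$ are generating in $W$. Every germ at $p$ can be transported along them, so it extends to $W$ by Theorem~\ref{thm:monodromy}.

Now take any $q\in W$ and a germ at $q$, represented on a connected open set $W'\subset W$. This set contains a point $p\notin S$. The extension to $W$ of the germ at $p$ agrees with the representative on $W'$, by unique continuation. So $\F(W)\to\G_q$ is an isomorphism for all $q\in W$, and the points of $W$ are regular. Hence the singular set is empty, and Proposition~\ref{prop:HJP} concludes the proof.
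\end{proof}

\begin{rem}
Finite type is needed even when $S$ is a point. On $\R^n$, $n\ge2$, the equations $\dd(|x|^2X^1)=0$ and $X^2=\dots=X^n=0$ define an admissible sheaf. It is regular away from the origin, where $|x|^{-2}\partial_1$ does not extend.
\end{rem}

\begin{rem}
The same argument, with Proposition~\ref{prop:bundle} in place of Theorem~\ref{thm:monodromy}, shows that a parallel section of any smooth connection extends across any polynomially permeable closed set. No hypothesis on $\pi_1(M)$ is needed for this, since the local extensions are unique.
\end{rem}

\subsection{Examples of permeable sets}
We write $\mathcal H^d$ for the $d$-dimensional Hausdorff measure.

\begin{prop}\label{prop:examples}
A closed set $S$ is polynomially permeable in each of the following cases:
\begin{enumerate}[(i)]
\item $\mathcal H^{n-1}(S)=0$;
\item for every smooth path $\sigma$ there is $N\ge1$ such that, for arbitrarily small $\eps$, some continuous curve $c$ with $d(c,\sigma)\le\eps$ stays at distance at least $\eps^N$ from $S$;
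\item $S=f(P)$, where $P\subset\R^n$ is a linear subspace of codimension two and $f$ is a homeomorphism of $\R^n$ such that $f$ and $f^{-1}$ are locally H\"older;
\item $S\subset C_1\times C_2\times\R^{n-2}$, where $C_1,C_2\subset\R$ are closed and nowhere dense.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $l$ compactly supported vector fields that span $TM$ along $\sigma$. Let $\sigma_z$ be the image of $\sigma$ under the composition of their flows at times $z=(z_1,\dots,z_l)$. For small $z$, the map $(t,z)\mapsto\sigma_z(t)$ is a submersion. The preimage of $S$ is locally diffeomorphic to a subset of $S\times\R^{l+1-n}$, so it is $\mathcal H^l$-null, and so is its projection to $\R^l$. Hence almost every $\sigma_z$ misses $S$. Finally, $\sigma_z\to\sigma$ in $C^1$ as $z\to0$.

(ii) Divide $[0,1]$ into $O(1/\eps)$ intervals on which $\sigma$ moves by at most $\eps$. The image under $c$ of each interval is a connected set of diameter at most $3\eps$. A maximal $\eps^N/10$-separated subset of it has $O(\eps^{-nN})$ points. By connectedness, the endpoints of this piece of $c$ are joined through distinct points of that subset by geodesics of length at most $\eps^N/2$. These geodesics miss $S$. Together they form a path of length $O(\eps^{-nN-1})$ within $5\eps$ of $\sigma$.

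(iii) The H\"older curve $f^{-1}\circ\sigma$ is within $\delta$ of a polygon of length at most $\delta^{-N}$, for some $N$ and all small $\delta$. Project the polygon to the plane $P^\perp$. The $\delta^{N+3}$-neighborhood of the projection has area $O(\delta^3)$, so it contains no disc of radius $\delta$. Therefore a translate of the polygon by at most $\delta$ stays $\delta^{N+3}$ away from $P$. Its image under $f$ satisfies (ii).

(iv) Approximate the first two components of $\sigma$ by staircases of bounded length, running on lines $x_1=\mathrm{const}\notin C_1$ and $x_2=\mathrm{const}\notin C_2$.
\end{proof}

Case (i) can also be handled by the radial transport argument of \cite[proof of Theorem 1]{DM}. In case (iv), $S$ may have positive volume; compare \cite{Kirschner}.

\begin{rem}
Erasing retraced arcs played no role in Theorem~\ref{thm:main}. It allows Theorem~\ref{thm:monodromy} to cover also the closed $C^1$ hypersurfaces $S$ all of whose components have nonempty boundary, which appear in \cite{Kirschner}. A generic path crosses $S$ transversally at finitely many points, away from $\partial S$. At each crossing, insert an arc of $S$ that runs to $\partial S$, followed by its reverse. Push the two copies to opposite sides of $S$ and join them around $\partial S$. This exhibits the new path as a uniform limit, with bounded length, of paths in $M\setminus S$. So the paths in $M\setminus S$ starting at a given point are generating.
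\end{rem}

\section{Fields preserving a geometric structure}\label{sec:geom}

Denote by $X^c$ the natural lift of a field $X$ to $TM$. For a spray $\Xi$ or a pseudo-Finsler Lagrangian $L$, defined on an open conic set with nonempty fibers, we understand by affine and Killing fields the solutions of $[X^c,\Xi]=0$ and $X^cL=0$, respectively. The other notions below are those of \cite[Sections 4 and 6]{HJP}.

\begin{prop}\label{prop:geom}
The following sheaves, associated with smooth structures, are of finite type on $M$:
\begin{enumerate}[(a)]
\item the fields preserving a $G$-structure of finite type, in particular semi-Riemannian Killing fields and, for $n\ge3$, conformal fields;
\item the affine fields of a spray, and the Killing fields of a conic pseudo-Finsler metric;
\item the almost Killing fields and, for $n\ge3$, the conformal fields of a Finsler metric $F$.
\end{enumerate}
\end{prop}

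\begin{proof}
(a) By \cite[Proposition 4.1]{HJP}, the defining condition is that $\nabla X+T(X,\cdot)$ lie in the Lie algebra $\mathfrak g_x$ of the structure at each point $x$. Here $\nabla$ is a compatible connection and $T$ is its torsion. This gives (F2). In a chart, the condition expresses the class of $\partial X$ modulo $\mathfrak g_x$ linearly in terms of $X$. Differentiating $k$ times, we express in terms of $j^kX$ the image of $\partial^{k+1}X$ under a bundle map whose kernel is the prolongation $\mathfrak g_x^{(k)}$. For large $k$ this map is injective, so it has a smooth left inverse. This gives (F1).

(b) Condition (F2) is clear. If $G^i$ are the coefficients of the spray, the equation $[X^c,\Xi]=0$ reads
\[
y^jy^l\,\partial_j\partial_lX^i=2G^j\partial_jX^i-2X^c(G^i).
\]
The right-hand side is linear in $j^1X$. Near any point, choose constant vectors $y$ in the domain of $\Xi$ whose squares $y\otimes y$ form a basis of the symmetric tensors. We can then solve for all second derivatives of $X$, which gives (F1). A solution of $X^cL=0$ preserves the Euler--Lagrange equations of $L$, so it is affine for the geodesic spray and (F1) holds again.

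(c) Almost Killing fields are Killing for the symmetrization of $F$, and conformal fields are conformal for the averaged Riemannian metric; see \cite[Section 6]{HJP}. So (F1) follows from (a) and (b). The defining conditions are, respectively, that $X^cF$ be a closed $1$-form and that $X^cF/F$ be constant on each punctured tangent space. Both pass to the closure of an open set, which gives (F2).
\end{proof}

\begin{cor}
Let $\F$ be one of the sheaves of Proposition~\ref{prop:geom}.
\begin{enumerate}[(i)]
\item If $M$ is simply connected and $\kappa$ is locally constant outside a polynomially permeable closed set $S$, then every $\F$-germ extends to $M$.
\item The singular set of $\F$ is not polynomially permeable in any open set that it meets. In particular, it has positive $\mathcal H^{n-1}$ measure in every such set.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $M$ for (i), and to the components of the open set for (ii). The last assertion follows from Proposition~\ref{prop:examples}(i).
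\end{proof}

For instance, (i) applies to a smooth $G$-structure of finite type that is real-analytic on $M\setminus S$, because Amores' theorem \cite{Amores} applies on the balls contained in $M\setminus S$. Note that $M\setminus S$ need not be simply connected.

\section{On the permeability condition}\label{sec:sharp}

We say that $\Lambda$ is \emph{polynomially bounded} if, for some $N$, one has $\Lambda(\eps)\le\eps^{-N}$ for all small $\eps$. In this section, permeability in $\R^n$ refers to the Euclidean metric.

\subsection{A scalar equation in the plane}
To a pair $A=(a,b)$ of smooth $1$-forms on $\R^2$ we attach the equation
\begin{equation}\label{eq:scalar}
\dd u=u\,a+b.
\end{equation}
Two solutions that agree at a point agree near it. We call $A$ \emph{flat} on an open set if $\dd a=0$ and $\dd b=a\wedge b$ there. Equivalently, \eqref{eq:scalar} is locally solvable there with arbitrary initial value.

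On a disc where $A$ is flat, choose a solution $\mu$ and a positive function $\lambda$ with $\dd\lambda=\lambda a$. For any pair $(a',b')$, the substitution $u=\lambda y+\mu$ turns the solutions of $\dd y=ya'+b'$ into the solutions for the pair
\begin{equation}\label{eq:gauge}
\big(a+a',\ b+\lambda b'-\mu a'\big).
\end{equation}
In particular, this pair is flat wherever $(a',b')$ is.

The next lemma produces a prescribed jump by means of a small pair and a path of polynomial length. Let $B_r$ be the open disc of radius $r$ centered at the origin.

\begin{lemma}\label{lem:spiral}
Given $m\ge1$ and $Y>0$, there is $C>0$ such that the following holds for all small $r$ and all $c\in[-Y,Y]$. There are a pair $A'$ supported in $B_r$, a compact set $Z\subset B_r$, and a simple smooth arc $\gamma\subset\overline{B_r}\setminus Z$ from $(-r,0)$ to $(r,0)$, horizontal near its ends, such that:
\begin{enumerate}[(i)]
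\item $A'$ is flat outside $Z$, $\|A'\|_{C^m}\le Cr$, and $\ell(\gamma)\le Cr^{-m-2}$;
\item the equation for $A'$ has a solution near $\gamma\cup Z$ that equals $0$ near $(-r,0)$ and $c$ near $(r,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $B_{10}$ and rescale at the end. Fix smooth functions $\rho,\chi_0,\chi_1$ on $\R$ as follows:
\begin{itemize}
\item $\rho$ is supported in $(-1,1)$ and has integral $1$;
\item $\chi_0$ is supported in $(3,9)$ and equals $1$ on $[4,8]$;
\item $\chi_1$ is supported in $(-2,2)$ and equals $1$ on $[-1,1]$.
\end{itemize}
Put $\alpha_i=\rho(x_1)\chi_i(x_2)\,\dd x_1$. For real parameters $t_0,t_1$, let $A'$ be the pair of the equation
\[
\dd y=t_0\,y\,\alpha_0+t_1\,(y-1)\,\alpha_1.
\]
It is flat outside the union $Z$ of the four rectangles $[-1,1]\times I$, where $I$ is one of $[-2,-1]$, $[1,2]$, $[3,4]$, $[8,9]$. The constant $1$ is a solution near the first two rectangles, and the constant $0$ is a solution near the last two.

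Fix a smooth function $\beta$ equal to $1$ on $[0,5]$ and to $0$ on $[7,\infty)$, and let $\nu$ be a positive integer. Rotating each circle $|x|=\varrho$ by the angle $2\pi\nu\beta(\varrho)$ defines a diffeomorphism, a power of a Dehn twist, supported in the annulus $5\le|x|\le7$. Let $\gamma$ be the image of the horizontal diameter. It is a simple arc of length $O(\nu)$ that misses $Z$. It spirals inwards $\nu$ times counterclockwise, crosses $B_5$ horizontally, and spirals outwards $\nu$ times clockwise.

On the annulus, $\alpha_1=0$, and $\alpha_0$ is closed with clockwise period $1$. On the horizontal axis, $\alpha_0=0$ and $\int\alpha_1=1$. So the solution along $\gamma$ with initial value $0$ stays $0$ on the way in, becomes $1-e^{t_1}$ on crossing $B_5$, and is multiplied by $e^{\nu t_0}$ on the way out. It extends to a neighborhood of $\gamma$, since $\gamma$ is simple and $A'$ is flat near it. Now choose
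\[
t_0=r^{m+2},\qquad \nu=\lceil r^{-m-3}\rceil,\qquad t_1=\log\big(1-c\,e^{-\nu t_0}\big).
\]
The final value is $c$, and $|t_1|\le2Ye^{-1/r}\le t_0$ for small $r$. After rescaling to $B_r$, the forms $\alpha_i$ have $C^m$ norm $O(r^{-m-1})$, and $\gamma$ has length $O(r\nu)$. This gives (i).
\end{proof}

\subsection{Construction of the singular set}
A \emph{stage} is a triple $(A,K,u)$, where $K\subset\R^2$ is closed, $A$ is a pair that is flat outside $K$, and $u$ solves \eqref{eq:scalar} on a neighborhood of $K$. We also require that $K$ contain $\R^2\setminus B_1$, and that $A$ and $u$ vanish there. A stage $(A^+,K^+,u^+)$ \emph{extends} $(A,K,u)$ if $K\subset K^+$ and the identities $A^+=A$, $u^+=u$ hold near $K$.

\begin{lemma}\label{lem:lattice}
Given a stage $(A,K,u)$ and $m\ge1$, there is $C>0$ such that, for all small $h$, there is an extension with $\|A^+-A\|_{C^m}\le Ch$ and the following property. The endpoints of each edge $e$ of the square lattice $h\mathbb Z^2$ are joined by a path in $K^+$ that lies within $h/4$ of $e$ and has length at most $Ch^{-m-2}$.
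\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $u$ is defined, and hence bounded, on the closed $2\delta$-neighborhood of $K$. Let $h<\delta/4$. Call a vertex \emph{old} if it lies within $\delta$ of $K$. Assign to each old vertex the value of $u$, and to each other vertex the value $0$. An edge with two old endpoints is kept as it is, with the solution $u$ near it.

Let $e$ be one of the finitely many other edges. The closed disc of radius $h$ centered at its midpoint misses $K$, so $A$ is flat near it. Choose $\lambda$ and $\mu$ on this disc so that, at the first endpoint of $e$, $\lambda=1$ and $\mu$ has the assigned value. By their differential equations, $\lambda$, $1/\lambda$ and $\mu$ are bounded in $C^m$ independently of $e$ and $h$. Hence the value assigned to the second endpoint is $\lambda c+\mu$, where $|c|\le Y$ and $Y$ is independent of $e$ and $h$.

Apply Lemma~\ref{lem:spiral} in the concentric disc of radius $r=h/4$, with $e$ as horizontal axis. Replace $A$ there by the pair \eqref{eq:gauge}, and replace the middle half of $e$ by $\gamma$. Continue $y$ by the constants $0$ and $c$ along the rest of $e$. Then $\lambda y+\mu$ is a solution near the modified edge and near $Z$, with the assigned values at both endpoints.

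The closed discs of radius $h/4$ are pairwise disjoint, and each of them misses $K$ and the other edges. So the modifications do not interact, and the resulting pair $A^+$ satisfies the stated estimate. The solutions on edges with a common vertex agree at that vertex, hence near it. They therefore glue with $u$ to a solution near the closed set $K^+$ formed by $K$, the kept and modified edges, and the sets $Z$. Outside $K^+$ the pair $A^+$ is flat.
\end{proof}

\begin{lemma}\label{lem:fill}
Given $\vartheta\in(0,1)$, every stage $(A,K,u)$ has an extension $(A,K^+,u^+)$ such that $K$ lies in the interior of $K^+$, and $\R^2\setminus K^+$ is covered by discs $D_i$ with $\sum_i(\operatorname{diam}D_i)^{1+\vartheta}\le\vartheta$.
\end{lemma}

\begin{proof}
Take a square lattice so fine that $u$ is defined near all closed cells meeting $K$, and add these cells to $K$. On each of the finitely many remaining cells, $A$ is flat. Add the concentric closed square at distance $\eta$ from the boundary of the cell, with any solution near it. What is left is covered by $O(1/\eta)$ discs of radius $2\eta$. It suffices to take $\eta$ small.
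\end{proof}

\begin{prop}\label{prop:plane}
Assume that $\Lambda$ is not polynomially bounded. There are a compact totally disconnected set $S_0\subset\R^2$ of Hausdorff dimension at most one, a smooth pair $(a,b)$ on $\R^2$, and a solution $u$ of \eqref{eq:scalar} on $U=\R^2\setminus S_0$, such that:
\begin{enumerate}[(i)]
\item $S_0\times\R^{n-2}$ is $\Lambda$-permeable in $\R^n$ for every $n\ge2$;
\item $u$ has no smooth extension to $\R^2$;
\item $\dd a\ne0$ on a dense subset of $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Start from $A_0=0$ and $K_0=(\R^2\setminus B_1)\cup\{0\}$, with $u=1$ near the origin and $u=0$ near the rest of $K_0$. For $j\ge1$, obtain the $j$-th stage from the previous one by applying Lemma~\ref{lem:lattice} with $m=j$, and then Lemma~\ref{lem:fill} with $\vartheta=2^{-j}$. If $C_j$ is the constant of Lemma~\ref{lem:lattice}, choose the mesh $h_j$ so that
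\begin{equation}\label{eq:mesh}
h_j\le1/j,\qquad C_jh_j\le2^{-j-3},\qquad \Lambda(3h_j)\ge h_j^{-j-5}.
\end{equation}
The last inequality holds for arbitrarily small meshes, because $\Lambda$ is not polynomially bounded.

The pairs $A_j$ converge in $C^\infty$ to a pair $(a,b)$ with $|a|,|b|\le1/8$, which equals $A_j$ on $K_j$. The set $U=\bigcup_jK_j$ is open, and the solutions of the stages define a solution $u$ on it. By Lemma~\ref{lem:fill}, the compact set $S_0=\R^2\setminus U$ has Hausdorff dimension at most one.

Each point $x\in S_0$ lies in a lattice square of side $4h_j$, at distance at least $h_j$ from its boundary. Replacing the boundary edges by the paths of Lemma~\ref{lem:lattice} gives a loop in $U$ of diameter $O(h_j)$ that winds around $x$. Hence $S_0$ is totally disconnected.

To prove (i), let $\sigma=(\sigma',\sigma'')$ be a smooth path in $\R^2\times\R^{n-2}$. Divide $[0,1]$ into $O(1/h_j)$ intervals on which $\sigma'$ moves by at most $h_j/4$. At each division time, choose a vertex of $h_j\mathbb Z^2$ nearest to $\sigma'$. Consecutive vertices are joined by at most two edges, which we replace by the corresponding paths in $K_j$, each of length at most $h_j^{-j-3}$. Keeping $\sigma''$ unchanged, we get a path in $U\times\R^{n-2}$ within $3h_j$ of $\sigma$. Its length is at most $C_\sigma h_j^{-j-4}$, with $C_\sigma$ independent of $j$. By \eqref{eq:mesh}, this is at most $\Lambda(3h_j)$ for large $j$.

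In particular $U$ is dense, so a smooth extension of $u$ would solve \eqref{eq:scalar} everywhere. Along the segment from $(1,0)$ to the origin it would satisfy $|\dot u|\le(|u|+1)/8$, with initial value $0$. This gives $1=u(0)\le e^{1/8}-1$, a contradiction that proves (ii).

To obtain (iii) we change the pair without changing $u$. Let $x_1,x_2,\dots$ be distinct points, dense in $U$. Choose inductively $1$-forms $\omega_i$, compactly supported in $U$ and vanishing near $x_1,\dots,x_{i-1}$, such that
\[
\|\omega_i\|_{C^i}+\|u\omega_i\|_{C^i}\le2^{-i},\qquad \dd(a+\omega_1+\dots+\omega_i)(x_i)\ne0.
\]
The pair $\big(a+\sum_i\omega_i,\ b-\sum_iu\omega_i\big)$ is smooth on $\R^2$, has $u$ as a solution on $U$, and satisfies (iii).
\end{proof}

\subsection{Parallel fields and Killing fields}
\begin{thm}\label{thm:sharp}
Let $n\ge2$, and assume that $\Lambda$ is not polynomially bounded. There is a closed $\Lambda$-permeable set $S\subset\R^n$, of topological dimension $n-2$ and Hausdorff dimension $n-1$, with the following properties.
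\begin{enumerate}[(a)]
\item For some smooth linear connection on $T\R^n$, the sheaf of parallel fields has $\kappa=1$ on the connected dense set $\R^n\setminus S$, and some parallel field on this set does not extend to $\R^n$.
\item If $n\ge4$, the same holds for the Killing fields of some complete smooth Riemannian metric on $\R^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $S_0,a,b,u$ from Proposition~\ref{prop:plane}, and let $S=S_0\times\R^{n-2}$. We regard $a,b,u$ as depending on the first two coordinates. Since $S_0$ is compact, nonempty and totally disconnected, $S$ has topological dimension $n-2$. Its Hausdorff dimension is at most $n-1$. Equality will follow from (a), Theorem~\ref{thm:main} and Proposition~\ref{prop:examples}(i).

(a) Consider the connection whose parallel fields are the solutions of
\[
\dd X^1=X^1a+X^2b,\qquad \dd X^2=0,\qquad \dd X^i=X^ia\quad(i\ge3).
\]
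They form a sheaf of finite type, with $k=0$. The field $X_0=u\,\partial_1+\partial_2$ is parallel outside $S$ and has no smooth extension. Let $X$ be parallel on a connected open subset of $\R^n\setminus S$. Then $X^2$ is constant, and each component $f$ of $X-X^2X_0$ satisfies $\dd f=fa$. Hence $f\,\dd a=0$, and $f=0$ by Proposition~\ref{prop:plane}(iii). So $\kappa=1$ outside $S$.

(b) We use a metric of Kaluza--Klein type with hyperbolic fibers. Write points of $\R^n$ as $(x,\xi,\log\eta)$, with $x\in\R^{n-2}$, $\xi\in\R$ and $\eta>0$. Since $n\ge4$, the forms $a,b$ and the function $u$ depend only on $x$. Set
\[
g_0=|\dd x|^2+\frac{(\dd\xi-\xi a-b)^2+(\dd\eta-\eta a)^2}{\eta^2}.
\]
Along a curve of finite length, $x$ is bounded. Then so is $\log\eta$, and so is $\xi$ by Gronwall's inequality. Hence $g_0$ is complete.

Outside $S$, use the coordinates $x$, $\zeta=(\xi-u)/\eta$ and $\theta=\log\eta$. By \eqref{eq:scalar},
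\[
g_0=|\dd x|^2+\big(\dd\zeta+\zeta(\dd\theta-a)\big)^2+(\dd\theta-a)^2.
\]
So $\partial_\theta=(\xi-u)\partial_\xi+\eta\partial_\eta$ is a Killing field on $\R^n\setminus S$, and it has no smooth extension. Lemma~\ref{lem:generic} applies with $z=(x,\zeta)$. It provides a bounded smooth function $\phi$ such that the Killing fields of $e^{2\phi}g_0$ on connected open subsets of $\R^n\setminus S$ are exactly the constant multiples of $\partial_\theta$. This metric is complete and has the required properties.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp} together give the exact threshold.

\begin{cor}\label{cor:iff}
For $n\ge2$ and $\Lambda:(0,1)\to(0,\infty)$, the following are equivalent:
\begin{enumerate}[(i)]
\item whenever a sheaf of finite type on a simply connected $n$-manifold is regular outside a $\Lambda$-permeable closed set, all its germs extend globally;
\item $\Lambda$ is polynomially bounded.\qed
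\end{enumerate}
\end{cor}

\subsection{An example in dimension three}
If we ask only for one Killing field on a connected dense open set, with no condition on $\kappa$, there is a simpler counterexample.

\begin{prop}\label{prop:knot}
Some smooth Riemannian metric on the $3$-sphere has a Killing field on a connected dense open set that does not extend to the sphere.
\end{prop}

\begin{proof}
The complement of the figure-eight knot is a hyperbolic manifold $\mathbb H^3/\Pi$ of finite volume \cite{Riley}. In the upper half-space model, put the cusp at $\infty$. Its stabilizer $\Pi_\infty$ is a lattice of horizontal translations. Choose a closed horoball $B$ at $\infty$ whose distinct $\Pi$-translates are disjoint.

Let $\Omega$ be the Ford region, consisting of the points strictly closer to $B$ than to any other translate. It is open and $\Pi_\infty$-invariant, and it contains the vertical ray above each of its points. Its distinct translates are disjoint and have dense union. Thus $\Omega/\Pi_\infty$ is a connected dense open subset of the knot complement. A nonzero horizontal translation field $X$ descends to it.

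Replace the cusp $B/\Pi_\infty$ by a solid torus so as to recover the sphere. The action of $\R^2/\Pi_\infty$ extends to this solid torus. Give the latter an invariant metric that agrees with the hyperbolic one near its boundary. Then $X$ defines a Killing field on the union of the solid torus and $(\Omega\setminus B)/\Pi_\infty$, which is connected, open and dense.

A global extension would lift to a $\Pi$-invariant Killing field on the complement of the horoballs. That complement is connected, so the lift would equal $X$. Then $\Pi$ would fix $\infty$, the only fixed point at infinity of the flow of $X$. This is impossible for a lattice.
\end{proof}

\appendix
\section{Invariant metrics with no further Killing fields}

\begin{lemma}\label{lem:generic}
Let $(M^n,g_0)$ be Riemannian, $n\ge2$. Let $\Omega\subset M$ be an open set with coordinates $(z,\theta)\in\Omega'\times\R$ in which $g_0$ does not depend on $\theta$. Assume that $C\times\R$ is closed in $M$ for every compact $C\subset\Omega'$. Then there is a bounded $\phi\in C^\infty(M)$ such that the Killing fields of $e^{2\phi}g_0$ on connected open subsets of $\Omega$ are exactly the constant multiples of $\partial_\theta$.
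\end{lemma}

\begin{proof}
By the last hypothesis, each element of $C_c^\infty(\Omega')$ defines a smooth function on $M$, equal to zero outside $\Omega$. For a metric $g$ independent of $\theta$, the scalar invariants $I_l=\Delta^l\mathrm{Scal}$, $0\le l\le n-2$, are functions of $z$. We claim that their differentials can be made independent at a given point $z_*$, by an arbitrarily small conformal change supported near $z_*$.

Suppose that $\dd I_0,\dots,\dd I_{l-1}$ are independent at $z_*$. Since $l<n-1=\dim\Omega'$, there is an affine function $w$ of $z$, vanishing at $z_*$, with $\dd w$ outside their span. Let $\psi$ be $c\,w^{2l+3}$ times a cutoff function equal to $1$ near $z_*$. Recall that
\[
\mathrm{Scal}(e^{2\psi}g)=e^{-2\psi}\big(\mathrm{Scal}(g)-2(n-1)\Delta\psi-(n-1)(n-2)|\dd\psi|^2\big).
\]
The differential $\dd I_i$ depends on the $(2i+3)$-jet of the metric. So passing to $e^{2\psi}g$ leaves $\dd I_0,\dots,\dd I_{l-1}$ unchanged at $z_*$, and adds to $\dd I_l(z_*)$ the covector
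\[
-2(n-1)\,c\,(2l+3)!\,|\dd w|^{2l+2}\,\dd w.
\]
For all but at most one $c$, the first $l+1$ differentials become independent. The claim follows by induction on $l$.

Let $z_1,z_2,\dots$ be distinct points, dense in $\Omega'$, and fix an exhaustion of $M$ by compact sets. Choose inductively $\phi_i\in C_c^\infty(\Omega')$, vanishing near $z_1,\dots,z_{i-1}$, so that the differentials for $e^{2(\phi_1+\dots+\phi_i)}g_0$ are independent at $z_i$. We can require that both $\sup|\phi_i|$ and the $C^i$ norm of $\phi_i$ on the $i$-th compact set be at most $2^{-i}$. Then $\phi=\sum_i\phi_i$ is bounded and smooth, and the differentials for $e^{2\phi}g_0$ are independent at every $z_i$.

The field $\partial_\theta$ is Killing for this metric. Any local Killing field in $\Omega$ annihilates the $I_l$. So it is proportional to $\partial_\theta$ on a dense set, and hence has the form $f\partial_\theta$. The Killing equation then says that the symmetric product of $\dd f$ and $\partial_\theta^\flat$ vanishes. Thus $\dd f=0$.
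\end{proof}

\end{document}
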